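\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sF}{\mathscr F}
\newcommand{\sD}{\mathscr D}
\newcommand{\gM}{\mathfrak M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\gquot}{/\!\!/}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
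\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The Laza--O'Grady theorem]{A short proof of the Laza--O'Grady theorem on $K3$ double covers of $\PP^1\times\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laza and O'Grady factored the period map of $(4,4)$ curves on $\PP^1\times\PP^1$ into a divisorial extraction, six flips and a small contraction, by describing a one-parameter family of section rings on the period space. We give a short proof of their theorem. The rings are identified with rings of invariants of a quadric and a Chow form, which gives finite generation at once. The flips are read off from six lattice points in a triangle, and their arithmetic centers from Weierstrass equations.
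\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
A moduli space of $K3$ surfaces of low degree has two natural projective models, a GIT quotient and the Baily--Borel compactification. Shah~\cite{Sh80} compared them for plane sextics. Looijenga~\cite{Lo03} explained the comparison in terms of the hyperplane arrangement that the period map omits. In degree $4$ this arrangement is much more complicated. Laza and O'Grady~\cite{LO19,LO18} proposed to pass from one model to the other through a one-parameter family of section rings, and predicted where and how the model changes.

In~\cite{LO21} they proved these predictions for double covers of $\PP^1\times\PP^1$. Their method is a variation of GIT for $(2,4)$ complete intersections in $\PP^3$, modeled on the work of Casalaina-Martin, Jensen and Laza~\cite{CMJL} and of Benoist~\cite{Be}. Ascher, DeVleming and Liu~\cite{ADLa} later identified the quotients with K-moduli spaces and reproved the statement on slc singularities; for the comparison with the period space they rely on~\cite{LO21}. Both papers are used in the solution of the problem for quartic surfaces~\cite{ADLb}. Our purpose is to give a short and self-contained proof of the main theorem of~\cite{LO21}.

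\subsection{The main result}
Let $\gM=|\cO_{\PP^1\times\PP^1}(4,4)|\gquot\Aut(\PP^1\times\PP^1)$. Let $\sF$ be the $18$-dimensional period space of hyperelliptic $K3$ surfaces of degree $4$, and $\sF^*$ its Baily--Borel compactification. Write $\lambda$ for the Hodge class, $H_h\subset\sF$ for the hyperelliptic Heegner divisor, and $\Delta=H_h/2$. For rational $\beta\ge0$ set
\[
\sF(\beta)=\Proj R(\sF,\lambda+\beta\Delta).
\]
Section~\ref{sec:towers} recalls two towers of subvarieties, $W_k\subset\gM$ and $Z^{d}\subset\sF$. They are matched by the following table. Throughout the paper, $k$ runs over the seven indices in its first row.
\begin{equation}\label{eq:walls}
\begin{array}{c|ccccccc}
k&0&1&2&4&5&6&7\\ \hline
\beta_k&1&1/2&1/3&1/4&1/5&1/6&1/8\\
d_k&1&2&3&4&6&7&8
\end{array}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{LO21}}]\label{thm:main}
The following hold.
\begin{enumerate}
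\item[(i)] For $\beta\in[0,1]\cap\QQ$ the algebra $R(\sF,\lambda+\beta\Delta)$ is finitely generated. Moreover $\sF(0)=\sF^*$ and $\sF(1)=\gM$.
\item[(ii)] The critical values of the Mori chamber decomposition of $[0,1]$ are exactly $0$ and the $\beta_k$. We write $\sF(\beta',\beta'')$ for the model between consecutive critical values $\beta'>\beta''$.
\item[(iii)] The period map is the composition of elementary birational maps
\[
\gM\longleftarrow\sF(1,\tfrac12)\dra\sF(\tfrac12,\tfrac13)\dra\cdots\dra\sF(\tfrac16,\tfrac18)\dra\sF(\tfrac18,0)\overset{\Phi}{\longrightarrow}\sF^*.
\]
The exceptional locus of the first arrow is the strict transform of $Z^1=H_h$, and its image is the point $W_0$. For $k\ge1$ the map at $\beta_k$ is a flip
\[
\sF(\beta_k+\epsilon)\overset{\pi_-}{\longrightarrow}\sF(\beta_k)\overset{\pi_+}{\longleftarrow}\sF(\beta_k-\epsilon).
\]
The exceptional locus of $\pi_-$ is the strict transform of $W_k$, and that of $\pi_+$ is the strict transform of $Z^{d_k}$.
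\item[(iv)] The morphism $\Phi$ is the $\QQ$-Cartierization of the closure of $H_h$. The variety $\sF(\frac18,0)$ is a GIT moduli space of double covers of quadrics in $\PP^3$, and all the semistable double covers have slc singularities.
\end{enumerate}
\end{theorem}

In~\cite{LO21} the value $1/4$ is listed twice, as $\beta_3=\beta_4$; we list it once.

\begin{remark}
No result of~\cite{LO21} is used below, but several of its ideas are. These are the parameter space of $(2,4)$ curves with its polarizations, and the detection of walls by curves with a $\CC^*$-action. Our limit curves are the critical curves of that paper, and our sets $\cA_k$, $\cB_k$ play the role of its basins of attraction. The normal forms in Lemma~\ref{lem:normal} go back to Shah~\cite[\S4]{Sh81}. The lattices $U\oplus E_n$ of the last three centers appear in~\cite{LO19,LO18}, as $T_{3,3,4}$, $T_{2,4,5}$ and $T_{2,3,7}$.
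\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:towers} fixes the definitions. In Section~\ref{sec:git} we compactify the space of $(2,4)$ curves using only the quadric and the Chow form. A single one-parameter subgroup destabilizes the whole boundary, and a residue computes the Hodge class. Finite generation follows before any analysis of the stability of curves. This replaces the estimates for Hilbert points, Benoist's ample cone, the Borcherds relation and the computation of the nodal class in~\cite{LO21}.

In Section~\ref{sec:stability} we attach to a curve the interval of those $\beta$ for which it is semistable. Its endpoints are governed by a Newton polygon, and all walls can be listed by hand. In Section~\ref{sec:centers} we identify the centers. For the last five walls the $K3$ surfaces involved are in Weierstrass form, so one lattice argument treats them all. The walls are then seen to occur by a comparison of dimensions. Section~\ref{sec:proof} assembles the proof. We need neither the classification of semistable $(4,4)$ curves nor an extension theorem for the period map at slc surfaces.

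We work over $\CC$. Equalities of section rings are understood in sufficiently divisible degrees. Since the rings are domains, this affects neither $\Proj$ nor finite generation.

\section{The period space and the two towers}\label{sec:towers}

\subsection{The period space}
Root lattices are negative definite, and $U$ is the hyperbolic plane. Let $\Lambda=U^2\oplus D_{16}$ and $\sF=O^+(\Lambda)\backslash\sD^+$, where $\sD^+$ is the Type IV domain of $\Lambda$. By Baily--Borel~\cite{BB}, $R(\sF,\lambda)$ is finitely generated, with $\Proj$ equal to $\sF^*$.

The divisibility $\dv(v)$ of a vector $v$ in a lattice is the positive generator of the ideal of its products with the lattice. A vector $v\in\Lambda$ is \emph{hyperelliptic} if $v^2=-4$ and $\dv(v)=2$. As $2$ kills the discriminant group of $\Lambda$, it suffices that $v^2=-4$ and $(v,\Lambda)\subset2\ZZ$. The loci $Z^d$ consist of the classes of the periods $\sigma$ for which $\sigma^\perp\cap\Lambda$ contains the following vectors.
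\begin{itemize}
\item For $1\le d\le4$: pairwise orthogonal hyperelliptic vectors $v_1,\dots,v_d$. By definition $H_h=Z^1$.
\item For $d=6,7,8$: pairwise orthogonal hyperelliptic vectors $v_1,\dots,v_{d-1}$, and a vector $u$ in their orthogonal complement $\Lambda'$ with $(u^2,\dv_{\Lambda'}(u))$ equal to $(-12,4)$, $(-2,2)$, $(-4,4)$ respectively.
\end{itemize}
We use two lattice-theoretic facts that come with these definitions~\cite[\S1]{LO19}. The locus $Z^d$ is closed and irreducible of codimension $d$. The orthogonal complement of $n\le7$ pairwise orthogonal hyperelliptic vectors is isomorphic to $U^2\oplus D_{16-n}$.

\begin{remark}
In \S2.1 of the first arXiv version of~\cite{LO21}, a second component, denoted $\operatorname{Im}f_{10,18}$, is listed in $Z^8$. It is not contained in $Z^7$, so it does not belong to the tower. It has to be omitted: we will see that the exceptional locus is irreducible.
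\end{remark}

\subsection{Periods of $(2,4)$ curves}
Let $G=\SL(4)$. Let $\cU$ be the space of curves $C=V(q,f)\subset\PP^3$, where $Q=V(q)$ is a quadric of rank at least $3$ and $f$ is a quartic not divisible by $q$. It is a $\PP^{24}$-bundle over an open subset of $|\cO_{\PP^3}(2)|=\PP^9$, hence smooth of dimension $33$. Let $X_C\to Q$ be the double cover branched over $C$.

Let $\cU_0\subset\cU$ be the open set where $X_C$ has at most rational double points. Equivalently, the total transform of $C$ on the minimal resolution $\wt Q$ of $Q$ has simple singularities. The complement of $\cU_0$ has codimension at least $2$, because $\cU_0$ contains the general singular curve on a smooth quadric and the general curve on a cone.

For $C\in\cU_0$ the minimal resolution $\wt X_C$ is a $K3$ surface mapping to $\wt Q$. The pull-back $M$ of $H^2(\wt Q,\ZZ)$ is a primitive sublattice of $H^2(\wt X_C,\ZZ)$, and $M^\perp\cong\Lambda$. We use the Torelli theorem and the surjectivity of the period map in the following form (see~\cite[\S2]{LO19}):
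\begin{equation}\label{eq:torelli}
\text{\emph{the period map $\Pi\colon\cU_0\to\sF$ is a surjective morphism whose fibers are the $G$-orbits.}}
\end{equation}
In particular all fibers of $\Pi$ are irreducible of dimension $15$.

\subsection{The tower in $\gM$}
Let $C_0$ and $C_1$ denote plane sections of a smooth quadric, with $C_0$ smooth. The point $W_0\in\gM$ is the class of $4C_0$, and $W_1$ is the locus of classes of curves $3C_0+C_1$. For $k\ge2$, $W_k$ is the closure of the locus of stable curves with a singular point of the following type~\cite{AGV}.
\begin{equation}\label{eq:sing}
\begin{array}{c|ccccc}
k&2&4&5&6&7\\ \hline
\text{type}&J_{4,\infty}&J_{3,0}&E_{14}&E_{13}&E_{12}\\
c_k&4&3&8/3&5/2&7/3\\
\text{form}&v^3+u^4v^2&\prod_{i=1}^3(v-\alpha_iu^3)&v^3+u^8&v^3+u^5v&v^3+u^7
\end{array}
\end{equation}
Here $(u,v)$ are suitable analytic coordinates, with weights $(1,c_k)$, and the $\alpha_i$ are distinct. For $k=2$ the form shown is a local equation. For $k\ge4$ it is the part of lowest weight of a local equation. Remark~\ref{rmk:strata} compares this definition with the one by strata in~\cite{LO21}.

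\section{GIT for a quadric and a Chow form}\label{sec:git}

\subsection{Set-up}
Let $\eta,\xi\in\Pic(\cU)$ be the duals of the lines spanned by $q$ and by $f\bmod q$. Put
\[
L_\beta=(2+4\beta)\eta+\xi .
\]
As $G$ has no characters, linearizations are unique. The Chow form $\Ch(C)$ is the resultant of the restrictions of $q$ and $f$ to a variable line. It has degree $8$ in the Pl\"ucker coordinates $p_{ij}$, and bidegree $(4,2)$ in $(q,f)$. Hence the polarization $\chi$ of the Chow variety pulls back to $4\eta+2\xi$.

Let $\cP$ be the normalization of the closure of the image of $\cU$ in the product of $\PP^9$ and the Chow variety. Over the quadrics of rank at least $3$, the map from $\cU$ to this closure is proper and bijective. So $\cU$ is the part of $\cP$ over those quadrics. The class $L_\beta$ extends to $\cP$ as $4\beta\eta+\chi/2$, which is ample for $\beta>0$. We say \emph{$\beta$-semistable} for semistable with respect to this class.

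A \emph{weighting} $r$ is a choice of coordinates $x_0,\dots,x_3$ with rational weights $r_0,\dots,r_3$. We give $p_{ij}$ the weight $r_i+r_j$ and put $|r|=\sum r_i$. For a polynomial $g$, let $w(g)$ be the least weight of its monomials and $\ini(g)$ its part of weight $w(g)$. By the numerical criterion~\cite[Theorem 2.1]{GIT}, a point $C$ of $\cP$ is $\beta$-semistable if and only if
\[
\nu_\beta(C,r):=4\beta\Big(w(q)-\frac{|r|}2\Big)+\frac12\big(w(\Ch(C))-4|r|\big)\le0\qquad\text{for all }r.
\]
For $C=V(q,f)\in\cU$, the bidegree of the resultant gives
\begin{equation}\label{eq:nu}
\nu_\beta(C,r)\ \ge\ (2+4\beta)\Big(w(q)-\frac{|r|}2\Big)+w(f)-|r| .
\end{equation}
Suppose that $\ini(q)$ has rank at least $3$. After subtracting multiples of $q$ we may assume that $\ini(q)$ does not divide $\ini(f)$. Then equality holds in~\eqref{eq:nu}, and the limit of $C$ under the one-parameter subgroup defined by $r$ is $V(\ini q,\ini f)$. We call it the \emph{$r$-limit} of $C$.

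\begin{proposition}\label{prp:boundary}
For $\beta>0$, the $\beta$-semistable locus of $\cP$ is a nonempty subset $\cU^{ss}(\beta)$ of $\cU$.
\end{proposition}

\begin{proof}
A point of $\cP\setminus\cU$ gives a product $q$ of two linear forms and a cycle of degree $8$ supported on $V(q)$. One of the two planes, say $V(x_0)$, contains a part of the cycle of degree at least $4$. The Chow form of a plane curve $x_0=g(x_1,x_2,x_3)=0$ is $g(p_{01},p_{02},p_{03})$. So for $r=(1,0,0,0)$ we get $w(q)\ge1$ and $w(\Ch)\ge4$, whence $\nu_\beta\ge2\beta>0$.

A smooth curve of genus $g\ge1$ embedded by a complete linear system of degree at least $2g+1$ is Chow stable~\cite[Theorem 4.15]{Mu}. This applies to a smooth elliptic quartic $E$. A smooth quadric is semistable in $\PP^9$. Hence the curve $2E$ on a smooth quadric through $E$ is $\beta$-semistable for all $\beta>0$.
\end{proof}

\subsection{Automorphic forms as invariants}

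\begin{proposition}\label{prp:classes}
The pull-back $\Pi^*H_h$ is the reduced divisor of curves on cones, and $2\,\Pi^*(\lambda+\beta\Delta)=L_\beta$ on $\cU_0$.
\end{proposition}

\begin{proof}
The surface $X_C$ is given by $q=z^2-f=0$ in $\PP(1,1,1,1,2)$. Its $2$-form is the residue $\omega$ of $\Omega/(q\,(z^2-f))$, where $\Omega$ is the Euler form. The substitution $(q,f,z)\mapsto(aq,b^2f,bz)$ divides $\omega$ by $ab$. Thus $\omega^{2}\otimes q^{2}\otimes f$ is a well-defined trivialization, and $2\,\Pi^*\lambda=2\eta+\xi$.

The divisor of cones is $\{\disc(q)=0\}$, of class $4\eta$. So it remains to prove the first assertion. Consider the transversal arc $q=x_0x_2-x_1^2-sx_3^2$, with $f$ general. At $s=0$ the double cover acquires two nodes, exchanged by the covering involution $\iota$. Let $\delta$ be the vanishing cycle of one of them. The vector $v=\delta-\iota\delta$ lies in $\Lambda$ and has square $-4$. It is hyperelliptic, since $\iota=-1$ on $\Lambda$ gives $(v,a)=2(\delta,a)$ for $a\in\Lambda$. Near the node, $\omega$ is a unit times the residue of $dx_0\,dx_1\,dx_2/(x_0x_2-x_1^2-s)$. By homogeneity,
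\[
\int_v\omega=2\int_\delta\omega=\kappa\sqrt s+O(s),\qquad\kappa\neq0 .
\]
Hence curves on cones map to $H_h$. By~\eqref{eq:torelli} the preimage of $H_h$ is irreducible, so it is the divisor of cones. The stabilizer of a general point of $v^\perp\cap\sD^+$ is generated by $-1$ and the reflection in $v$. Therefore $(\sigma,v)^2$ is a local equation of $H_h$ there, and it vanishes to order one in $s$.
\end{proof}

\begin{theorem}\label{thm:ring}
For rational $\beta\ge0$ we have $R(\sF,\lambda+\beta\Delta)=R(\cU,L_\beta)^G$. For $\beta>0$ this ring equals $R(\cP,L_\beta)^G$. Hence it is finitely generated, and
\[
\sF(\beta)=\cU^{ss}(\beta)\gquot G .
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:torelli}, $\CC(\sF)=\CC(\cU_0)^G$. So an invariant section of a multiple of $L_\beta$ on $\cU_0$ is the pull-back of a rational section on $\sF$. The latter has no pole, because $\Pi$ is surjective and $\sF$ is normal. Sections on $\cU_0$ extend to $\cU$, since the complement has codimension at least $2$. This proves the first equality. For $\beta>0$, Proposition~\ref{prp:boundary} gives inclusions
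\[
R(\cP,L_\beta)^G\subset R(\cU,L_\beta)^G\subset R(\cU^{ss}(\beta),L_\beta)^G .
\]
The outer terms agree, both being the section ring of the polarized GIT quotient.
\end{proof}

As $\Delta$ is effective, the class $\lambda+\beta\Delta$ is big. So each $\sF(\beta)$ is a normal projective variety birational to $\sF$, and these birational maps are compatible with the maps from $\cU$.

\begin{lemma}\label{lem:K3}
For arbitrarily small $\beta>0$ we have $\cU_0\subset\cU^{ss}(\beta)$.
\end{lemma}

\begin{proof}
Choose $n>0$ such that $n\Delta$ is an integral Cartier divisor on $\sF$, and extend $\cO(n\Delta)$ to a coherent sheaf on $\sF^*$. Since $\lambda$ is ample on $\sF^*$, the class $m\lambda+n\Delta$ is base point free on $\sF$ for all large divisible $m$. Apply Theorem~\ref{thm:ring} with $\beta=n/m$.
\end{proof}

\section{The stability analysis}\label{sec:stability}

\subsection{The interval of a curve}
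For $C\in\cU$ let
\[
I(C)=\{\beta>0\mid \nu_\beta(C,r)\le0\text{ for all }r\}.
\]
The next lemma is standard in variation of GIT~\cite{Th,DH}.

\begin{lemma}\label{lem:interval}
\begin{enumerate}
\item $I(C)$ is an interval, closed in $(0,\infty)$, and its endpoints are rational. If $\gamma>0$ is its lower (resp.\ upper) endpoint, there is a weighting $r$ such that $\nu_\beta(C,r)$ vanishes at $\beta=\gamma$ and has negative (resp.\ positive) slope in $\beta$.
\item If $C$ is $\gamma$-semistable and $\nu_\gamma(C,r)=0$, then the $r$-limit of $C$ is $\gamma$-semistable and has the same image in $\sF(\gamma)$.
\item If a rational $\gamma$ is interior to $I(C)$, then $I$ is constant on the fiber of $\cU^{ss}(\gamma)\to\sF(\gamma)$ through $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $w(q)$ and $w(\Ch(C))$ are minima of linear forms in $(r_0,\dots,r_3)$, taken from fixed finite sets. So $\nu_\beta$ is linear on the cones of a fixed rational fan, and it suffices to test generators of its rays, in all coordinate systems. This yields finitely many affine inequalities for $\beta$, and (1) follows. For (2), an invariant section that does not vanish at $C$ does not vanish at the limit, because $\nu_\gamma(C,r)=0$.

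For (3), some $r$-limit $C^*$ of $C$ lies in the closed orbit of the fiber~\cite[Theorem 1.4]{Ke}. As $C^*$ is $\gamma$-semistable and fixed by the subgroup, $\nu_\gamma(C,r)=0$. The affine function $\nu_\beta(C,r)$ is nonpositive near $\gamma$, so it is identically zero. By (2), $I(C)\subset I(C^*)$. Since semistability is open, $I(C^*)\subset I(C')$ for every $C'$ in the fiber. Thus $I(C)=I(C^*)$, and $\gamma$ is interior to $I(C')$. The same argument applied to $C'$ gives $I(C')=I(C^*)$.
\end{proof}

\subsection{Newton polygons}
Let $q_0=x_0x_2-x_1^2$. On the cone $V(q_0)$ we use the chart $[1,x,x^2,y]$. A quartic becomes a combination of the monomials $x^iy^j$ with $(i,j)$ in the triangle
\[
T=\{i\ge0,\ j\ge0,\ i+2j\le8\}.
\]
The lattice points of $T$ correspond bijectively to the quartic monomials of degree at most $1$ in $x_1$. Up to adding a constant, the weights for which $q_0$ is homogeneous are $r(b,c)=(0,b,2b,c)$; they give $x^iy^j$ the weight $bi+cj$. If $w(q)\ge2b$, then~\eqref{eq:nu} gives
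\begin{equation}\label{eq:newton}
\nu_\beta\big(C,r(b,c)\big)\ \ge\ w(f)-\langle(b,c),P_\beta\rangle,\qquad P_\beta:=(2-2\beta,\,2+2\beta).
\end{equation}
Equality holds if $\ini(q)=q_0$ and $q_0$ does not divide $\ini(f)$. The point $P_\beta$ moves along the \emph{axis} $i+j=4$ of $T$. The involution $x_0\leftrightarrow x_2$ acts on $T$ as a reflection that fixes the axis and preserves $j$. It replaces $(b,c)$ by $(-b,c-2b)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $V(q_0,f)$ is $\beta$-semistable, then $P_\beta$ lies in the Newton polygon of $f$. In particular $\beta\le1$.
\item If $Q$ is smooth and $\beta\in I(C)$, then $[\beta,\infty)\subset I(C)$.
\item For $\beta\ge1$ we have $\sF(\beta)=\gM$, and a curve on a smooth quadric is $\beta$-semistable if and only if it is semistable as a $(4,4)$ curve.
\item We have $I(4C_0)=[1,\infty)$. A curve on a cone that misses the vertex is $1$-semistable, and its image in $\sF(1)=\gM$ is $W_0$.
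\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from~\eqref{eq:newton}. For (2), multiply invariant sections by powers of $\disc(q)$.

(3) Let $\cU_{sm}\subset\cU$ be the locus where $Q$ is smooth. There $\disc(q)$ trivializes $4\eta$, and $G$ is transitive on smooth quadrics. So $R(\cU_{sm},L_\beta)^G$ is the ring of invariants defining $\gM$. Suppose that an invariant section of $mL_\beta$ on $\cU_{sm}$ had a pole of order $n>0$ along the divisor of cones. Its product with $\disc(q)^n$ would make a curve on a cone semistable at $\beta+n/m>1$, contradicting (1). Hence $R(\cU_{sm},L_\beta)^G=R(\cU,L_\beta)^G$.

(4) The $(1,1)$-form defining $C_0$ has nonzero determinant, so $4C_0$ is a semistable $(4,4)$ curve. Write it as $V(q_0+x_3^2,x_3^4)$. For $r(0,1)$ we get $\nu_\beta=2-2\beta$, with limit $V(q_0,x_3^4)$. Thus $I(4C_0)=[1,\infty)$, and the limit is $1$-semistable with image $W_0$. It is also the $r(0,-1)$-limit of every curve on $V(q_0)$ that misses the vertex.
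\end{proof}

For $k\ge2$ let $c_k$ be as in~\eqref{eq:sing}, and put $c_1=4/3$. For $k\ge1$ let $m_k=\langle(1,c_k),P_{\beta_k}\rangle$. Then $m_1=5$, and $m_k=3c_k$ for $k\ge2$.

\begin{definition}
For $k\ge1$, let $\cA_k\subset\cU$ be the set of curves that in some coordinates have equations with $w(q)\ge2$ and $w(f)\ge m_k$ for the weights $r(1,c_k)$.

Let $\cB_0$ be the set of curves on cones, and $\cB_1$ the set of those through the vertex. For $k\ge2$, let $\cB_k$ be the set of curves projectively equivalent to some $V(q_0,f)$ in which all monomials $x^iy^j$ of $f$ satisfy $i+c_kj\le3c_k$.
\end{definition}

Each of these sets is swept out by $G$ from an open subset of a vector space, so it is irreducible. The $\cB_k$ decrease with $k$, and the $\cA_k$ increase for $k\ge2$. Apply~\eqref{eq:newton} to $r(1,c_k)$ for $\cA_k$, to $r(0,-1)$ for $\cB_0$ and $\cB_1$, and to $r(-1,-c_k)$ for the other $\cB_k$. We get
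\begin{equation}\label{eq:bounds}
I(C)\subset[\beta_k,\infty)\ \text{ for }C\in\cA_k,\qquad\qquad I(C)\subset(0,\beta_k]\ \text{ for }C\in\cB_k .
\end{equation}

\subsection{Singularities and normal forms}

\begin{lemma}\label{lem:normal}
Let $p\in C$ be a smooth point of $Q$, and $g$ a local equation of $C$ in analytic coordinates $(u,v)$ at $p$.
\begin{enumerate}
\item If the $4$-jet of $g$ is $v^3\ell(u,v)$, with $\ell$ a linear form (possibly zero), then $C\in\cA_1$.
\item Let $k\ge2$ and $I(C)\neq\varnothing$. If $g$ contains $v^3$ and has weight $3c_k$ for the weights $(1,c_k)$, then $C\in\cA_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose coordinates in which $p=[1,0,0,0]$, $q=x_0x_2+q'(x_1,x_3)$, and the arc $v=0$ is tangent to $V(x_3)$. Reduce $f$ modulo $q$ so that no monomial is divisible by $x_0x_2$. Then $f=f'(x_0,x_1,x_3)+x_2f''(x_1,x_2,x_3)$. The second term vanishes on $Q$ to order at least $5$ at $p$, so $f'$ gives the $4$-jet. Hence $f'=x_3^3\ell'(x_1,x_3)$ with $\ell'$ linear. For $r(1,4/3)$ we get $w(q)\ge2$ and $w(f)\ge5$.

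(2) As $c_k>2$, the initial form of $g$ for the weights $(1,2)$ is a multiple of $v^3$. Suppose first that the arc $v=0$ is tangent to a line of $Q$.

If $Q$ is a cone, take $p$ to be the origin of the chart $(x,y)$; the line is $x=0$. Then the Newton polygon lies in $2i+j\ge6$. It misses every $P_\beta$ with $\beta>0$, contradicting Lemma~\ref{lem:basic}(1).

If $Q$ is smooth, use a chart $[1,x,y,xy]$ centered at $p$ in which the line is $y=0$. The initial form of $f$ for the weights $(1,2)$ is a multiple of $(y+\alpha x^2)^3$, and $\alpha=0$ because $\deg_xf\le4$. So $w(f)\ge7$ for $r=(0,1,\frac73,\frac{10}3)$, while $w(q)=|r|/2$ and $|r|=\frac{20}{3}$. By~\eqref{eq:nu}, $I(C)$ is empty, again a contradiction.

Thus the arc is not tangent to a line of $Q$, and it has contact exactly $2$ with the tangent plane. Choose $x_0,x_1,x_2,x_3$ vanishing on the arc to orders $0$, $1$, $2$ and at least $3$, with $V(x_2)$ the tangent plane. After rescaling, $\ini(q)=q_0$ for all the weights $r(1,c)$ with $c>2$. The functions $x=x_1/x_0$ and $y=x_3/x_0$ are local coordinates on $Q$, and $x_2/x_0$ is $x^2$ plus terms of higher weight. Reduce $f$ modulo $q$ to have degree at most $1$ in $x_1$. Its monomials then restrict to distinct monomials $x^iy^j$ with $(i,j)\in T$, plus terms of higher weight. So $w(f)$ is the weight of the local equation in the coordinates $(x,y)$.

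Up to a unit, $v=y+O(x^3)$. Hence for $c\le3$ the weights $(1,c)$ on $(u,v)$ and on $(x,y)$ define the same filtration. This proves (2) for $k\ge4$. For $k=2$ take $c=3$. The initial form is a multiple of $(y+\alpha x^3)^3$, and $\alpha=0$ because $(9,0)\notin T$. So all other monomials of $f$ have $i+3j>9$. In $T$ this implies $i+4j\ge12$.
\end{proof}

\begin{proposition}\label{prp:slc}
If $I(C)\neq\varnothing$ and $X_C$ is not slc, then $C\in\cA_1\cup\cA_7$. In particular, $X_C$ is slc whenever $C$ is $\beta$-semistable for some $\beta<1/8$.
\end{proposition}

\begin{proof}
If $(Q,\frac12C)$ is log canonical, then the components of $C$ have multiplicity at most $2$. The complete intersection $X_C$ then has only normal crossings in codimension one, and it is slc by~\cite[Proposition 5.20]{KM} applied to its normalization. So the pair fails to be log canonical at some point $p$.

We use the usual test for a germ $g(u,v)$ with positive weights on $u$ and $v$. The pair $(\CC^2,\frac12\{g=0\})$ is log canonical at $0$ if $w(g)\le2(w(u)+w(v))$ and $\ini(g)$ has no factor of multiplicity at least $3$. Indeed, on the weighted blow-up the exceptional curve has crepant coefficient at most $1$. In the orbifold charts the strict transform meets it with multiplicities at most $2$, so inversion of adjunction applies.

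Suppose that $p$ is the vertex of a cone. By Lemma~\ref{lem:basic}(1), $f$ has a monomial with $j\ge3$. So $C$ has multiplicity at most $2$ in the orbifold chart $\CC^2\to\CC^2/\pm1$ at $p$, and the pair is log canonical there. Hence $p$ is a smooth point of $Q$.

The test with weights $(1,1)$ leaves two cases. In the first, the $4$-jet is $v^3\ell(u,v)$, and $C\in\cA_1$ by Lemma~\ref{lem:normal}(1). In the second, $p$ is a triple point with a single tangent, and we may take $g=v^3+a(u)v+b(u)$. Put $c=\min(\frac12\ord a,\frac13\ord b)$. If $c\le2$, the test applies with weights $(1,c)$, since the initial form is not a cube. So $\ord a\ge5$ and $\ord b\ge7$, and $C\in\cA_7$ by Lemma~\ref{lem:normal}(2). The last assertion follows from~\eqref{eq:bounds}.
\end{proof}

\subsection{The critical values}

\begin{proposition}\label{prp:walls}
Let $\gamma>0$ be an endpoint of a nonempty interval $I(C)$. Then $\gamma=\beta_k$ for some $k$, and the following hold.
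\begin{enumerate}
\item If $\gamma$ is the upper endpoint, then $C\in\cB_k$. If it is the lower endpoint and $k\ge1$, then $C\in\cA_k$.
\item There is a curve $C'$ with $I(C')=\{\beta_k\}$ and with the same image in $\sF(\beta_k)$ as $C$.
\item The set $Y_k\subset\sF(\beta_k)$ of the images of all such $C$ is finite for $k\ne4$, and $\dim Y_4\le1$. Moreover $Y_0=W_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $r$ as in Lemma~\ref{lem:interval}(1), and let $C'$ be the $r$-limit of $C$. It is $\gamma$-semistable, so $\ini(q)$ has rank at least $3$ by Proposition~\ref{prp:boundary}. Since $\nu_\beta(C',\pm r)=\pm\nu_\beta(C,r)$ has nonzero slope, $I(C')=\{\gamma\}$. This proves (2).

By Lemma~\ref{lem:basic}(2), $\ini(q)$ has rank exactly $3$. It is a homogeneous nondegenerate form in a graded three-dimensional space of linear forms. So in suitable homogeneous coordinates $\ini(q)=q_0$ and $r=r(b,c)$. By~\eqref{eq:newton} the slope is $2(b-c)$. Thus $c>b$ for a lower endpoint, and $c<b$ for an upper one.

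The Newton polygon $\Sigma$ of $C'=V(q_0,\ini f)$ is a segment or a point, and it contains $P_\gamma$. It lies on a line $bi+cj=\text{const}$, which meets the axis only at $P_\gamma$ because $b\ne c$.

\smallskip\noindent\emph{The case $\gamma>1/2$.} The point $P_\gamma$ has $j>3$, so $\Sigma$ contains $(0,4)$. This point is on the axis, so it is $P_\gamma$, and $\gamma=1$. As $C'$ misses the vertex, its image is $W_0$ by Lemma~\ref{lem:basic}(4). If $1$ is the upper endpoint, then $C\in\cB_0$ by Lemma~\ref{lem:basic}(2).

\smallskip\noindent\emph{The case $\gamma=1/2$.} Here $P_\gamma=(1,3)$ and $(0,4)\notin\Sigma$. So $C'$ has the same image as its $r(0,-1)$-limit, whose equation is $y^3$ times a binary quadratic form. Such curves form two orbits, so $Y_1$ is finite. If $1/2$ is the upper endpoint, then $C\in\cB_1$ by Lemma~\ref{lem:basic}(2),(4).

Let $1/2$ be the lower endpoint. We have $w(f)=b+3c$ and $c>b$, and by reflection we may assume $b\ge0$. If $b=0$, then $x_3^3$ divides $f$. So $C$ is three times a smooth conic plus a plane section, and Lemma~\ref{lem:normal}(1) applies at a common point of the two. If $b>0$, rescale so that $b=1$. Then $x=x_1/x_0$ and $y=x_3/x_0$ are local coordinates on $Q$ at $[1,0,0,0]$, and the monomials of the local equation satisfy $i+cj\ge1+3c$. As $c>1$, the only ones of degree at most $4$ are $xy^3$ and $y^4$. So Lemma~\ref{lem:normal}(1) applies again. In both cases $C\in\cA_1$.

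\smallskip\noindent\emph{The case $\gamma<1/2$.} Now $P_\gamma$ has $2<j<3$. One end of $\Sigma$ has $j\ge3$ and is off the axis. It is $(0,3)$ or $(2,3)$, and by reflection we may take it to be $(0,3)$. The other end $(i_0,j_0)$ has $j_0\le2$. So $\Sigma$ lies on the line $i+c'j=3c'$ with $c'=i_0/(3-j_0)$, which meets the axis at $P_\gamma$ for
\[
\gamma=\frac{c'-2}{2c'-2}.
\]
The condition $0<\gamma<1/2$ means $c'>2$, that is, $i_0+2j_0>6$. Exactly six lattice points of $T$ with $j_0\le2$ satisfy this:
\[
\begin{array}{c|ccccc}
(i_0,j_0)&(4,2)&(3,2),\ (6,1)&(8,0)&(5,1)&(7,0)\\ \hline
c'&4&3&8/3&5/2&7/3\\
\gamma&1/3&1/4&1/5&1/6&1/8
\end{array}
\]
Thus $\gamma=\beta_k$ and $c'=c_k$ for some $k\ge2$.

For a lower endpoint, $(b,c)$ is a positive multiple of $(1,c_k)$, so $C\in\cA_k$. For an upper endpoint it is a negative multiple. Then for $r(1,c_k)$ all monomials of $q$ have weight at most $2$, and all those of $f$ have weight at most $3c_k$. So $q=q_0+x_0\ell(x_0,x_1)$ with $\ell$ linear. The substitution $x_2\mapsto x_2-\ell$ does not raise weights, and it shows that $C\in\cB_k$.

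Finally, the line contains two lattice points of $T$ for $k\neq4$, and three for $k=4$. Rescaling $x$, $y$ and $f$ normalizes two coefficients of $\ini(f)$. This proves (3).
\end{proof}

\section{The centers of the flips}\label{sec:centers}

\subsection{The sets $\cB_k$ and the loci $Z^d$}

\begin{lemma}\label{lem:lattice}
Let $(R,n)$ be one of $(D_3,3)$, $(D_4,4)$, $(E_6,5)$, $(E_7,6)$, $(E_8,8)$. If $\rho\in R\setminus2R$ has square divisible by $4$, then $\rho+2R$ contains $n$ pairwise orthogonal vectors of square $-4$.
\end{lemma}

\begin{proof}
The lattice $R$ contains $D_n\subset\ZZ^n$. The vectors $2e_1,\dots,2e_n$ lie in one class modulo $2R$, which is nonzero because $R$ is even. Now $O(R)$ is transitive on the nonzero classes of $R/2R$ on which the quadratic form $\rho^2/2\bmod2$ vanishes. For $D_3$ there is one such class, and for $D_4$ there are three, permuted by triality. For $E_6$, $E_7$ and $E_8$ use Witt's theorem: $O(R)$ maps onto the orthogonal group of this form~\cite[Ch.~VI, \S4, Exercises 1--3]{Bo}.
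\end{proof}

\begin{proposition}\label{prp:Z}
The set $\Pi(\cB_k\cap\cU_0)$ is dense in $Z^{d_k}$, and a general $C\in\cB_k$ has $I(C)=(0,\beta_k]$.
\end{proposition}

\begin{proof}
For $k\ge2$, a general member of $\cB_k$ has double cover
\begin{equation}\label{eq:weier}
z^2=y^3+a_2(x)y^2+a_4(x)y+a_6(x),
\end{equation}
where the $a_i$ are general polynomials of the degrees listed below. The last two rows will be explained shortly.
\[
\begin{array}{c|ccccc}
k&2&4&5&6&7\\ \hline
\deg(a_2,a_4,a_6)&(4,6,8)&(3,6,8)&(2,5,8)&(2,5,7)&(2,4,7)\\
\text{orders at }\infty&(0,2,4)&(1,2,4)&(2,3,4)&(2,3,5)&(2,4,5)\\
R&D_3&D_4&E_6&E_7&E_8
\end{array}
\]

\noindent\emph{Step 1: codimension.} The sets $\cB_0$ and $\cB_1$ have codimensions $1$ and $2$ in $\cU$. The set $\cB_2$ is cut out in $\cB_1$ by the condition that the coefficient of $y^3$, a binary quadratic form, is a square. So it has codimension $3$. For $k\ge2$ the double root of this form singles out the line $x=\infty$ of the cone. The automorphisms of the cone that fix this line preserve the degree bounds. Hence each coefficient lost in the table raises the codimension by one, and $\cB_k$ has codimension $d_k$.

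\smallskip\noindent\emph{Step 2: $\cB_k$ meets $\cU_0$.} It suffices to check that the curve $y^3+x^7+1=0$, which belongs to $\cB_7$, lies in $\cU_0$. Its total transform on $\wt Q=\mathbb F_2$ is smooth except at the origin of the chart $s=1/x$, $t=x^2/y$. There it has equation $st(s+t^3+s^7t^3)$, a simple singularity of type $D_8$.

\smallskip\noindent\emph{Step 3: periods.} By~\eqref{eq:torelli} and Steps 1 and 2, $\Pi(\cB_k\cap\cU_0)$ has codimension $d_k$. As $Z^{d_k}$ is irreducible, it suffices to show that $\Pi(C)\in Z^{d_k}$ for general $C\in\cB_k$. For $k=0$ this is Proposition~\ref{prp:classes}.

The lattice $M$ is spanned by the pull-backs $F$ of a fiber and $S$ of the negative section of $\mathbb F_2$. They satisfy $F^2=0$, $(F,S)=2$ and $S^2=-4$. A vector of $\Lambda=M^\perp$ of square $-4$ that lies in $M+2H^2(\wt X_C,\ZZ)$ has even products with $\Lambda$, so it is hyperelliptic.

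For $k=1$, the branch curve consists of the negative section and a curve meeting it transversally at two points. So $S=2\Gamma_0+\Gamma_1+\Gamma_2$, where $\Gamma_1$ and $\Gamma_2$ are the $(-2)$-curves over those points. The classes $\Gamma_1\pm\Gamma_2$ are orthogonal hyperelliptic vectors.

Let $k\ge2$. Then~\eqref{eq:weier} is a Weierstrass equation for the elliptic fibration of $\wt X_C$ with fiber class $F$. As sections of $\cO(4)$, $\cO(8)$ and $\cO(12)$, the $a_i$ vanish at $x=\infty$ to the orders in the table. So the Weierstrass model has there a rational double point of type $R$, where $D_3=A_3$. The zero section and the components of the fiber at infinity span a lattice $N=\langle F,F'\rangle\oplus R$, with $F'^2=0$ and $(F,F')=1$.

The negative section of $\mathbb F_2$ is the image of the zero section, and it meets the rest of the branch curve only over $x=\infty$. Therefore $S\in N$, say
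\[
S=2F'+mF+\rho,\qquad\rho\in R .
\]
The equality $S^2=-4$ shows that $4$ divides $\rho^2$, and $\rho\notin2R$ because $M$ is primitive. Take $\rho_1,\dots,\rho_n\in\rho+2R$ as in Lemma~\ref{lem:lattice}, and put
\[
v_i=\rho_i-\tfrac12(\rho,\rho_i)F\in N .
\]
These vectors have square $-4$, and they are orthogonal to $F$, to $S$ and to one another. They lie in $M+2N$, so they are hyperelliptic. This settles $k=2$ and $k=4$.

For $k=5,6,7$, the lattice $N$ has rank $k+3$ and $|\disc N|=8-k$. This number is squarefree, so $N$ is primitive. Let $\Lambda'\cong U^2\oplus D_{16-k}$ be the orthogonal complement of $v_1,\dots,v_k$ in $\Lambda$, and let $u$ generate the rank one lattice $N\cap\Lambda'$. The orthogonal complement of $u$ in $\Lambda'$ is $N^\perp$. Comparing discriminants gives
\[
8-k=4\,|u^2|/\dv_{\Lambda'}(u)^2 .
\]
Here $u^2$ is even. Also $\dv_{\Lambda'}(u)$ divides the exponent of the discriminant group of $\Lambda'$, which is $4$, $2$, $4$ respectively. The only solutions $(u^2,\dv_{\Lambda'}(u))$ are $(-12,4)$, $(-2,2)$, $(-4,4)$ respectively. Thus $\Pi(C)\in Z^{k+1}=Z^{d_k}$.

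\smallskip\noindent\emph{Step 4: the interval.} Let $C\in\cB_k$ be general. By Step 2 and Lemma~\ref{lem:K3}, $I(C)$ contains arbitrarily small numbers. By~\eqref{eq:bounds} and Proposition~\ref{prp:walls}, its upper endpoint is $\beta_l$ for some $l\ge k$, and $C\in\cB_l$. Step 1 excludes $l>k$.
\end{proof}

\subsection{The sets $\cA_k$ and the loci $W_k$}

\begin{proposition}\label{prp:W}
Let $k\ge1$. A general $C\in\cA_k$ lies on a smooth quadric and has $I(C)=[\beta_k,\infty)$. The closure of the image of $\cA_k\cap\cU^{ss}(2)$ in $\sF(2)=\gM$ is $W_k$. The $W_k$ are irreducible, and
\[
W_0\subsetneq W_1\subsetneq W_2\subsetneq W_4\subsetneq W_5\subsetneq W_6\subsetneq W_7 .
\]
\end{proposition}

\begin{proof}
Propositions~\ref{prp:Z} and~\ref{prp:walls}(2) give a curve $C'$ with $I(C')=\{\beta_k\}$. It lies in $\cA_k$ by Proposition~\ref{prp:walls}(1). So a general member of the irreducible set $\cA_k$ is $\beta_k$-semistable. Its quadric is smooth, as $q=q_0+x_3^2$ is allowed. The first assertion now follows from Lemma~\ref{lem:basic}(2) and~\eqref{eq:bounds}.

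Let $k=1$. The curves $3C_0+C_1$ lie in $\cA_1$ by Lemma~\ref{lem:normal}(1). Conversely, let $C\in\cA_1\cap\cU^{ss}(2)$. For the weights $r(1,1)$ we have $w(q)\ge2$ and $w(f)\ge4$, and the only possible monomials of $f$ of weight $4$ are $x_1x_3^3$ and $x_3^4$. By~\eqref{eq:nu}, $\nu_2(C,r)=0$. So $C$ has the same image as a semistable limit of the form $3C_0+C_1$. The conic $C_0$ is smooth, because a $(4,4)$ curve containing a triple line is unstable.

Let $k\ge2$. A stable curve with the singularity in~\eqref{eq:sing} lies in $\cA_k$ by Lemma~\ref{lem:normal}(2). Conversely, take a general member of $\cA_k$. The initial form of its local equation at $p=[1,0,0,0]$ is a general combination of the monomials of $T$ on the line $i+c_kj=3c_k$. For $k\ge4$ this gives the required singularity. For $k=2$ we have $f=x_3^2(x_3\ell+\alpha x_2^2)$ with $\ell$ linear. Thus the curve is $2C_0+D$, where $D$ is a $(2,2)$ curve that is smooth at $p$ and has contact $4$ with $C_0$ there. This is a $J_{4,\infty}$ point.

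It remains to see that the general member is stable. Since $\cA_2\subset\cA_k$, it suffices to treat $k=2$. By Bertini's theorem $D$ is smooth, so $2C_0+D$ contains no line and has no point of multiplicity greater than $3$. On the other hand, let a $(4,4)$ curve fail to be stable. By the numerical criterion, in some chart $[1,x,y,xy]$ all its monomials $x^iy^j$ satisfy $ai+bj\ge2(a+b)$, with $0\le a\le b$ and $b>0$. If $a=b$ it has a point of multiplicity at least $4$, and if $a<b$ it contains the line $y=0$. Hence $2C_0+D$ is stable.

The inclusions hold because the $\cA_k$ increase for $k\ge2$ and contain the curves $3C_0+C_1$. They are strict because $I$ is a function on $\sF(2)$, by Lemma~\ref{lem:interval}(3), and its value at a general point of $W_k$ is $[\beta_k,\infty)$.
\end{proof}

\begin{remark}\label{rmk:strata}
In~\cite{LO21} the locus $\gM^{IV}$ of polystable curves with non-slc double cover is stratified by singularity type, and $W_k$ is the union of the strata of dimension at most $k$. This gives the same sets. By Proposition~\ref{prp:slc}, a point of $\gM^{IV}\setminus W_1$ has the normal form of Lemma~\ref{lem:normal}(2) with $k=7$. Test in turn the coefficients of $x^7$, of $x^5y$, of $x^8$, of $x^3y^2$ and $x^6y$, and of $x^4y^2$. One finds a singularity from~\eqref{eq:sing}, or else a point $J_{3,r}$ with $0<r\le\infty$, in which case the curve lies in $\cA_4$. So $W_k$ contains all the strata up to its own index. It contains nothing else: $\inf I\ge\beta_k$ on $W_k$, so the proof of Proposition~\ref{prp:walls} puts each point of $W_k\setminus W_1$ in a normal form of index at most $k$.

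As for dimensions, a pair of plane sections has one modulus. For $k\ge2$, the pointed conic $(V(q,x_3),p)$ has $4$ parameters, and the general curve determines it up to finitely many choices. The quartic has $k+2$ further parameters, and $\dim\Aut(Q)=6$. So $\dim W_k=k$.
\end{remark}

\section{Proof of the main result}\label{sec:proof}

Item (i) follows from Theorem~\ref{thm:ring} and Lemma~\ref{lem:basic}(3), together with the Baily--Borel theorem for $\beta=0$. By Proposition~\ref{prp:walls}, the set $\cU^{ss}(\beta)$, and with it $\sF(\beta)$, is constant on each component of $(0,\infty)\setminus\{\beta_k\}_k$.

The fibers of $\cU^{ss}(\beta)\to\sF(\beta)$ have dimension at least $15$, and $\dim(\cU\setminus\cU_0)\le31$. Hence
\begin{equation}\label{eq:small}
\text{\emph{a closed subset of $\sF(\beta)$ whose preimage misses $\cU_0$ has codimension at least $2$.}}
\end{equation}

\subsection{Proof of Item (iv)}
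Let $0<\beta<1/8$. The second assertion of (iv) follows from Theorem~\ref{thm:ring} and Proposition~\ref{prp:slc}.

If $C\in\cU^{ss}(\beta)$, then $\nu_0(C,r)\le0$ for all $r$, by continuity. So the Chow form of $C$ is semistable, and some element of positive degree in $R(\cU,L_0)^G=R(\sF,\lambda)$ does not vanish at $C$. Thus $\Pi$ extends to an invariant morphism $\cU^{ss}(\beta)\to\sF^*$. It descends to a birational morphism $\Phi\colon\sF(\beta)\to\sF^*$.

By Lemma~\ref{lem:K3}, $\cU_0\subset\cU^{ss}(\beta)$. So the sections of the multiples of $\lambda+\beta\Delta$ define a morphism $\sF\to\sF(\beta)$, which is a section of $\Phi$ over $\sF$. Hence $\Phi$ is an isomorphism over $\sF$. By~\eqref{eq:small} the complement of $\sF$ in $\sF(\beta)$ has codimension at least $2$, so $\Phi$ is small.

The ample class of $\sF(\beta)$ restricts to $\lambda+\beta\Delta$ on $\sF$, and $\lambda$ is pulled back from $\sF^*$. So the closure of $H_h$ in $\sF(\beta)$ is $\QQ$-Cartier and $\Phi$-ample. These properties characterize the $\QQ$-Cartierization~\cite[Lemma 6.2]{KM}.

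We also note that $\Phi$ is not an isomorphism. Let $E$ be a smooth elliptic quartic. The curves $2E\subset Q$, with $Q$ in the pencil of quadrics through $E$, form a complete curve in $\cU$. Their Chow form is constant and stable. By the finiteness in the proof of Lemma~\ref{lem:interval}(1), they are semistable for small $\beta$, so this curve lies in $\cU^{ss}(\beta)$. On it $L_0$ has degree $0$ and $L_\beta$ has degree $4\beta$. Its image in $\sF(\beta)$ is therefore a curve contracted by $\Phi$.

\subsection{Proof of Items (ii) and (iii)}
Fix $k$ and a small rational $\epsilon>0$. Let $S_-$ and $S_+$ be the sets of curves for which $\beta_k$ is the lower, respectively upper, endpoint of $I(C)$. Then
\[
\cU^{ss}(\beta_k+\epsilon)=\cU^{ss}(\beta_k)\setminus S_+,\qquad
\cU^{ss}(\beta_k-\epsilon)=\cU^{ss}(\beta_k)\setminus S_- .
\]
These open inclusions induce the birational morphisms $\pi_-$ and $\pi_+$. The image of the closed invariant set $S_-\cup S_+$ in $\sF(\beta_k)$ is $Y_k$. By Lemma~\ref{lem:interval}(3), the preimage of $Y_k$ is exactly $S_-\cup S_+$. So $\pi_\pm$ is an isomorphism outside $Y_k$, and $\Omega_\pm:=\pi_\pm^{-1}(Y_k)$ is the image of $S_\pm\setminus S_\mp$. By~\eqref{eq:bounds} and Proposition~\ref{prp:walls}(1),
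\[
S_+\setminus S_-=\cB_k\cap\cU^{ss}(\beta_k-\epsilon),\qquad
S_-\setminus S_+=\cA_k\cap\cU^{ss}(\beta_k+\epsilon)\quad(k\ge1).
\]
Thus $\Omega_+$ is irreducible, and so is $\Omega_-$ for $k\ge1$.

Let $\beta,\beta'>0$ be different from all the values in~\eqref{eq:walls}. By Lemma~\ref{lem:interval}(3), the set $\cU^{ss}(\beta)\cap\cU^{ss}(\beta')$ is a union of fibers of either quotient map. Its quotient is therefore a common open subset of $\sF(\beta)$ and $\sF(\beta')$. By Proposition~\ref{prp:Z}, a general point of $Z^{d_k}\subset\sF\subset\sF(\frac18,0)$ lies in the open subset shared with $\sF(\beta_k-\epsilon)$, and it is a general point of $\Omega_+$. So $\Omega_+$ is the strict transform of $Z^{d_k}$. In the same way, Proposition~\ref{prp:W} shows for $k\ge1$ that $\Omega_-$ is the strict transform of $W_k\subset\sF(2)=\gM$.

We have $\dim\Omega_+=18-d_k>\dim Y_k$. For $k\ge1$, the chain in Proposition~\ref{prp:W} gives $\dim\Omega_-\ge1$, and $\dim\Omega_-\ge3$ if $k=4$. So $\dim\Omega_->\dim Y_k$ by Proposition~\ref{prp:walls}(3). Hence every point of $\Omega_\pm$ lies on a positive-dimensional fiber of $\pi_\pm$, and $\Omega_\pm$ is exactly the exceptional locus. In particular the model changes at every $\beta_k$. It changes at $0$ because $\Phi$ is not an isomorphism. This proves (ii).

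For $k=0$, the morphism $\pi_+$ contracts the strict transform of $H_h$ to $Y_0=W_0$. Let $k\ge1$. Then $\pi_+$ is small because $d_k\ge2$. The morphism $\pi_-$ is small by~\eqref{eq:small}, since $\cA_k$ misses $\cU_0$ by~\eqref{eq:bounds} and Lemma~\ref{lem:K3}. On the model of a chamber, $\lambda+\beta\Delta$ is ample for every $\beta$ in that chamber, and $\lambda+\beta_k\Delta$ is pulled back from $\sF(\beta_k)$ for the two adjacent chambers. Therefore $\Delta$ is $\pi_-$-ample and $-\Delta$ is $\pi_+$-ample, so the two morphisms form a flip.

Finally, $\Pic(\sF(\beta))_\QQ$ embeds in $\Pic(\cU^{ss}(\beta))_\QQ$, which is spanned by $\eta$ and $\xi$. So all the contractions above have relative Picard number one. All the maps are compatible with the maps from $\cU$, so their composition is the period map. This proves (iii) and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
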